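\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\G}{\Gamma}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\F}{\mathbf F}
\newcommand{\QI}{\mathbb Q}
\newcommand{\RI}{\mathbb R}
\newcommand{\ZI}{\mathbb Z}
\newcommand{\AI}{\mathbb A}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\ad}{\mathrm{ad}}

\title[How many chambers must be removed?]{How many chambers must be removed from a Euclidean building?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
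We estimate the number of orbits of chambers that must be removed from a Euclidean building of dimension 2 to obtain a hyperbolic space. One orbit is enough in infinitely many cases, which answers a question of Barr\'e and Pichot. For $p$-adic groups not of type $A$, however, at least $cN/\log(2+N)$ orbits are needed, where $N$ is the covolume and $c$ is an absolute constant. This order of magnitude is attained by congruence subgroups.
\end{abstract}

\maketitle

Throughout, $X$ is a thick locally finite Euclidean building of dimension 2, and $\G$ is a \emph{lattice} of $X$, that is, a group of automorphisms acting properly with compact quotient.

Let $S$ be a $\G$-invariant set of chambers. Remove their interiors from $X$ and let $X_S$ be the universal cover of what is left. This is a CAT(0) space, the \emph{building with chambers missing} of Barr\'e and Pichot \cite{chambers}. The lifts of the elements of $\G$ form a group $\G_S$ acting on it properly and cocompactly. We compare the two numbers
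\[
\tau(\G)=\min\{|\G\backslash S| : X_S\text{ is hyperbolic}\},\qquad N(\G)=\sum_{\sigma}\frac1{|\G_\sigma|},
\]
where $\sigma$ runs over representatives of the orbits of chambers. For a free action, $N(\G)$ is the number of chambers of $X/\G$.

The first theorem of \cite{chambers} states that $\tau(\G)=1$ can happen. It is proved with a few examples of type $\tilde A_2$ and order 2, and Question 0.2 there asks whether there are only finitely many such pairs $(X,\G)$. The closest later work that we know is \cite{random}, where chambers are removed at random along a sequence of normal subgroups. It is shown there, for instance, that for congruence subgroups of the Cartwright--Steger lattices a copy of $\ZI^2$ survives the removal of $N^{\alpha}$ random chambers if $\alpha<5/8$.

\subsection*{One missing chamber}
As it is stated, the question has a negative answer, even among irreducible buildings.

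\begin{theorem}\label{th-infinite}
There are infinitely many buildings $X$ with a lattice $\G$ such that $\tau(\G)=1$. More precisely:
\begin{enumerate}
\item for every $q=2^n\geq4$ there is such a pair of type $\tilde C_2$, whose panels have valency $q$ or $q+2$;
\item for every prime power $q$ there is such a pair, with $X$ a product of two trees of valency $q^2+q+1$, for which every edge of the hyperbolic space $X_S$ lies in $q+1$ chambers.
\end{enumerate}
\end{theorem}

These lattices have torsion, which Theorem 0.1 of \cite{chambers} allows but the examples given there do not need. They have two orbits of chambers, and the larger one is removed. In (1) the space $X_S$ has a boundary.

\subsection*{Bruhat--Tits buildings}
Our main result shows that the classical buildings behave in the opposite way, at least outside type $A$.

\begin{theorem}\label{th-lower}
There is an {\bf absolute} constant $c>0$ with the following property. Let $K$ be a finite extension of some $\QI_p$, let $G$ be an absolutely simple $K$-group of $K$-rank 2 whose absolute type is not $A_n$, and let $X$ be its Bruhat--Tits building. Then every lattice $\G$ of $X$ satisfies
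\[
\tau(\G)\geq c\,\frac{N(\G)}{\log(2+N(\G))}.
\]
\end{theorem}

This covers all $p$-adic buildings of type $\tilde G_2$, and those of type $\tilde C_2$ except for the groups $\SU_4,\SU_5,\SU_6$ of hermitian forms over a quadratic extension. The chambers are removed arbitrarily, and $\G$ need not be torsion free or a congruence group. For these buildings the question has a positive answer, with any number of chambers in place of one.

\begin{corollary}\label{cor-finite}
For every $t$ there are, up to isomorphism, only finitely many pairs $(X,\G)$ as in Theorem \ref{th-lower} with $\tau(\G)\leq t$, all $p$, $K$ and $G$ taken together.
\end{corollary}

The proof of Theorem \ref{th-lower} goes as follows. In a product of two finite graphs the bound comes from packing short cycles. We find in $X$ a product of two trees, one of which has a quotient of size polynomial in $N(\G)$. A Hecke operator then moves this product to a position where the missing chambers are not much denser than they are in $X$.

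\subsection*{Sparse removal}
In the other direction, a vanishing proportion of the chambers is enough in all types. Chambers are normalized to have diameter 1.

\begin{theorem}\label{th-upper}
For every $X$ there are constants $c_X,C_X>0$ with the following property. Let $R\geq C_X$, and let $\G$ be a lattice whose nontrivial elements move every point by more than $4R$. Then $X_S$ is hyperbolic for some union $S$ of at most $C_XN(\G)/R$ orbits, whose chambers are at pairwise distance at least $c_X\log R$.
\end{theorem}

\begin{corollary}\label{cor-sharp}
Let $\G$ be a lattice in an adjoint absolutely simple $p$-adic group $G(K)$ of rank 2. Let $\G(n)$ be its principal congruence subgroups, with $n$ large and prime to $p$, and put $N=N(\G(n))$. Hyperbolicity is reached by removing $O(N/\log N)$ orbits of $\G(n)$, whose chambers are at pairwise distance $\gg\log\log N$. If $G$ is not of type $A$, both estimates are optimal up to constants. In particular
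\[
\tau(\G(n))\asymp N/\log N.
\]
\end{corollary}

The same order of magnitude occurs in type $\tilde A_2$ (Proposition \ref{prop-A2}).

\subsection*{Local rank}
The local rank of \cite[Definition 4.5]{chambers} is a number in $[1,2]$, equal to 2 for buildings. Question 2 of \cite{random} asks whether it can approach 2 for groups without $\ZI^2$, possibly with bounded order. The answer is yes.

\begin{corollary}\label{cor-rank}
For every $r<2$ there is a building with chambers missing of type $\tilde A_2$ and order 2, with a free action, which is hyperbolic and has local rank greater than $r$.
\end{corollary}

We do not settle the finiteness question for groups of type $A$, nor for free actions on arbitrary buildings; see Section \ref{sec-A2}.

\section{Blocking sets of chambers}\label{sec-block}

We use the complete system of apartments, so that the apartments of $X$ are its flat planes.

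\begin{definition}
A set $S$ of chambers is \emph{blocking} if every apartment contains a chamber of $S$. If $S$ is $\G$-invariant, its \emph{density} is
\[
\delta(S)=\frac1{N(\G)}\sum_{\sigma\in\G\backslash S}\frac1{|\G_\sigma|}.
\]
\end{definition}

The density does not change when $\G$ is replaced by a subgroup of finite index, and $|\G\backslash S|\geq\delta(S)N(\G)$. The following criterion is used in \cite{chambers,random}.

\begin{lemma}\label{lem-block}
Let $S$ be $\G$-invariant. Then $X_S$ is hyperbolic if and only if $S$ is blocking.
\end{lemma}

\begin{proof}
The links of $X_S$ are subgraphs of those of $X$, so $X_S$ is CAT(0). It is proper and cocompact, hence hyperbolic if and only if it has no flat plane \cite[III.H.1.5]{BH}. An apartment avoiding $S$ lifts to a flat plane of $X_S$. Conversely, a flat plane of $X_S$ meets each link in a cycle of length $2\pi$. Such a cycle is isometrically embedded in the link of $X$, whose girth is $2\pi$. So the plane maps to $X$ locally isometrically, hence isometrically, and its image is an apartment avoiding $S$.
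\end{proof}

The logarithm in Theorem \ref{th-lower} comes from the next lemma. The greedy packing of cycles in its proof goes back to Erd\H os and P\'osa \cite{EP}.

\begin{lemma}\label{lem-product}
Let $Y_1,Y_2$ be finite graphs of valency at least 3, with $n_1$ and $n_2$ edges. Let $\Sigma$ be a set of squares of $Y_1\times Y_2$ which meets every product of two cycles. Then
\[
|\Sigma|\geq c\,n_1n_2/\log(2n_1)
\]
for an absolute constant $c>0$.
\end{lemma}

\begin{proof}
The graph $Y_i$ has at most $2n_i/3$ vertices. A subgraph of $Y_1$ with at least $5n_1/6$ edges thus has average valency at least $5/2$. By the Moore bound \cite{AHL} it has a cycle of length at most $C\log(2n_1)$. Deleting such cycles one at a time, we find at least $n_1/(6C\log(2n_1))$ edge-disjoint cycles in $Y_1$.

Let $\gamma$ be one of them. The edges $e$ of $Y_2$ for which $\gamma\times e$ avoids $\Sigma$ form a forest, so there are at most $2n_2/3$ of them. Hence $\gamma\times Y_2$ contains at least $n_2/3$ squares of $\Sigma$.
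\end{proof}

Note that the size of $Y_2$ does not enter the logarithm.

\section{Infinitely many examples with one chamber missing}

We prove Theorem \ref{th-infinite}. In both cases $X$ is the universal cover of a finite complex $Y$, and $\G$ consists of all lifts of a group of automorphisms of $Y$.

\begin{proof}[Proof of (1)]
The buildings are of the kind constructed by Kantor \cite{Kantor} and Essert \cite{Essert}. What we add is a cyclic symmetry which leaves only two orbits of chambers.

Let $V=\F_{q^2}\times\F_q$, a vector space of dimension 3 over $\F_q$. Let $\mu\subset\F_{q^2}^*$ be the group of elements of norm 1, and let $J=\mu\cup\{\infty\}$. Define $q+2$ lines of $V$ by
\[
L_u=\F_q(u,1)\quad(u\in\mu),\qquad L_\infty=\F_q(0,1).
\]
Any three of them span $V$. Indeed, an affine $\F_q$-line of $\F_{q^2}$ contains at most two points of norm 1, and two distinct elements of $\mu$ are not proportional because $q$ is even.

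It follows that each of the $q+1$ planes containing $L_i$ contains exactly one other $L_j$. Hence the points of $V$ and the cosets of the $L_j$ form a generalized quadrangle $Q$, with $q$ points on a line and $q+2$ lines through a point. (This is the quadrangle of a hyperoval \cite[3.1.3]{PT}.)

Let $Y$ be the simplicial complex whose triangles are
\[
\{a_x,\ b_y,\ (j,x+L_j,y+L_j)\},\qquad x,y\in V,\ j\in J.
\]
Give each triangle the angles $\pi/4,\pi/4,\pi/2$, in this order. The link at $a_x$ or $b_y$ is the incidence graph of $Q$, and the other links are complete bipartite graphs $K_{q,q}$. By the local characterization of buildings \cite[Theorem 7.3]{CL}, the universal cover $X$ is a thick building of type $\tilde C_2$.

The group $\mu$ acts on $V$ by multiplication on the first factor. It fixes $L_\infty$ and permutes the other $L_j$ transitively. So $(V\times V)\rtimes\mu$ acts on $Y$ with two orbits of triangles, given by $j=\infty$ and by $j\in\mu$. The preimage $S$ of the second orbit is a single $\G$-orbit. An edge of $X$ above $[a_x,b_y]$ lies in only one chamber outside $S$. Every apartment contains such an edge, so $S$ is blocking.
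\end{proof}

\begin{proof}[Proof of (2)]
Let $Y_1$ and $Y_2$ be graphs with two vertices, joined by edges indexed respectively by the points and by the lines of the projective plane over $\F_q$. Put $Y=Y_1\times Y_2$. The group $\PGL_3(\F_q)$ has two orbits of squares on $Y$, the incident pairs and the non-incident pairs. Remove the second orbit. Every link becomes the incidence graph of the plane. This graph is $(q+1)$-regular and has no 4-cycle, so no apartment survives.
\end{proof}

\section{The arithmetic of the acting group}\label{sec-arith}

In Sections \ref{sec-arith} to \ref{sec-lower}, the pair $(X,\G)$ is as in Theorem \ref{th-lower}, $G$ is adjoint, $N=N(\G)$, and $c,C$ denote positive absolute constants. By the tables in \cite{Tits79}, the absolute type of $G$ is one of
\[
C_2,\ G_2,\ B_3,\ C_4,\ C_5,\ D_4,\ D_5,\ D_6,\ D_7,\ E_6.
\]
We write $r$ for the absolute rank.

\begin{definition}
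A positive quantity is \emph{moderate} if it is at most $(2+N)^C$.
\end{definition}

The aim of this section is to show that the arithmetic invariants of $\G$ are moderate.

Automorphisms of $X$ come from automorphisms of $G$ and of $K$ \cite[\S5]{Tits74}, so $\G_0=\G\cap G(K)$ has index at most $6[K:\QI_p]$ in $\G$. Apply the arithmeticity theorem \cite[Chapter IX]{Margulis} to $\G_0$. It gives a totally real field $k$, a place $v$ with $k_v=K$, and a simply connected $k$-group $\bG$, compact at all real places, with $\bG^\ad=G$ over $K$. Moreover $\G_0$ is a $v$-arithmetic subgroup of $\bG^\ad(k)$. Let $d$ and $D$ be the degree and the discriminant of $k$, and let $q_w$ be the order of the residue field at a finite place $w$.

For $w\neq v$ the group $\G_0$ is bounded at $w$, so it normalizes a parahoric subgroup $P_w$ of $\bG(k_w)$. For almost all $w$ we take the hyperspecial subgroup given by a fixed integral model. Let $P_v$ be the stabilizer of a chamber $\sigma_0$ of $X$. Put
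\[
U=\prod_{w\neq v}P_w,\qquad\Lambda=\bG(k)\cap U,\qquad\Theta=\{w: P_w\text{ is not hyperspecial}\}.
\]
Thus $v\in\Theta$. Let $\Lambda'$ be the preimage of $\G_0$ in $\Lambda$, and let $j=[\Lambda:\Lambda']$.

Let $\ell$ be the smallest extension of $k$ over which $\bG$ is an inner form, or a cubic subfield of it in type ${}^6D_4$. Let $\Delta$ be the norm of the discriminant of $\ell/k$. Prasad's formula \cite[Theorem 3.7]{Prasad}, with Tamagawa number 1, reads
\begin{equation}\label{eq-prasad}
\mu(\Lambda):=\sum_{\sigma}\frac1{|\Lambda_\sigma|}=D^{\frac12\dim\bG}\,\Delta^{\frac s2}\Bigl(\prod_{i=1}^r\frac{m_i!}{(2\pi)^{m_i+1}}\Bigr)^d\prod_we_w.
\end{equation}
Here $\sigma$ runs over the $\Lambda$-orbits of chambers, the $m_i$ are the exponents, and $7\leq s\leq26$ if $\ell\neq k$. The local factors satisfy $1<e_w\leq q_w^{\dim\bG}$, and $e_w\leq(1-q_w^{-2})^{-r}$ if $P_w$ is hyperspecial. Let $\Theta_1$ be the set of places of $\Theta$ which are unramified in $\ell$. By \cite[Proposition 2.10]{Prasad},
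\begin{equation}\label{eq-local}
e_w\geq q_w^{r+1}/(q_w+1)\qquad(w\in\Theta_1).
\end{equation}

The next lemma follows the method of Borel and Prasad \cite{BP}. Bounds of this form for real Lie groups are in \cite{Bel}.

\begin{lemma}\label{lem-moderate}
The quantities $j$, $D$, $\Delta$, $2^d$, $\prod_{w\in\Theta}q_w$ and $\mu(\Lambda)$ are moderate.
\end{lemma}

\begin{proof}
Let $\iota$ be the index of the image of $\Lambda'$ in $\G_0$, so that $N(\G_0)\geq j\mu(\Lambda)/\iota$. Let $Z$ be the centre of $\bG$ and $n$ its exponent. Parahoric subgroups of a simply connected group are self-normalizing. Hence the kernel of the coboundary map $\G_0\to H^1(k,Z)$ is the image of $\Lambda'$, and $\iota$ is the order of the image of this map.

Put $E=k\times k$ for inner forms of type $D_4$ or $D_6$, and $E=\ell$ otherwise. Let $e=[E:k]\leq3$. In types $D_4$ and $D_6$, the group $Z$ is a direct factor of $R_{E/k}\mu_n$. In the other types, $Z$ is isomorphic to $\mu_n$ over $E$, and $e\leq 2$. In both cases we obtain a homomorphism
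\[
H^1(k,Z)\to E^*/E^{*n}
\]
whose kernel has order at most 4.

If $w\notin\Theta$, the normalizer of $P_w$ in $\bG^\ad(k_w)$ consists of the integral points of a reductive model. So the image of $\G_0$ in $E^*/E^{*n}$ has valuation divisible by $n$ above $w$. By the unit theorem,
\[
\iota\leq4\,h_E\,n^{ed}\prod_{w\in\Theta}n^{u(w)},
\]
where $h_E$ is the class number and $u(w)$ is the number of places of $E$ above $w$. Every ideal class contains an ideal of norm at most $(D^e\Delta)^{1/2}$, whence $h_E\leq\zeta_E(2)D^e\Delta\leq2^{ed}D^e\Delta$.

In each of the listed types one has
\[
n^e\leq2^{r-1},\qquad(2n)^e\leq4^{r-1},\qquad\tfrac12\dim\bG-e\geq2r.
\]
For $w\in\Theta_1$, inequality \eqref{eq-local} gives $e_w/n^{u(w)}\geq q_w^2/(q_w+1)\geq q_w^{1/3}$. If $w$ ramifies in $\ell$, then $n^{u(w)}\leq4\leq q_w^2$, and the product of these $q_w$ is at most $\Delta$. Also $m!/(2\pi)^{m+1}\geq1/540$ for every $m$, the minimum being at $m=6$. Altogether,
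\[
\frac{\mu(\Lambda)}\iota\geq\frac14\,D^{2r}\,(540^r4^{r-1})^{-d}\,\Delta^{1/2}\prod_{w\in\Theta_1}q_w^{1/3}.
\]
Odlyzko's bound for totally real fields \cite{Odlyzko} gives $D\geq c\,55^d$. Since $540^r4^{r-1}\leq55^{2r-1/3}$, we obtain
\[
6dN\geq N(\G_0)\geq c\,j\,\Bigl(D\Delta\prod_{w\in\Theta_1}q_w\Bigr)^{1/3}.
\]
As $d\leq C\log(2D)$, the first five quantities are moderate. So is the last, by \eqref{eq-prasad} and the upper bounds for $e_w$.
\end{proof}

We will also use Minkowski's lemma. In a $v$-arithmetic group which is linear of bounded degree, the kernel of reduction modulo 3 or 4, whichever is prime to $p$, is torsion free. Its index is at most $C^d$, hence moderate. In particular the finite groups $\Lambda_\sigma$ have moderate order.

\section{A product of trees of moderate size}

Strong approximation \cite[Theorem 7.12]{PR} says that $\bG(k)\bG(k_w)$ is dense in the group $\bG(\AI_f)$ of finite adelic points whenever $\bG$ is isotropic at $w$.

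\begin{proposition}\label{prop-trees}
There are semisimple simply connected $k$-subgroups $\bH_1,\bH_2$ of $\bG$, each of $K$-rank 1, with the following properties.
\begin{enumerate}
\item They commute and have finite intersection.
\item The group $\bH_1(k)\cap U$ has a torsion free subgroup $L_1$ with a moderate number of orbits on the edges of the tree of $\bH_1(K)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first construct the two groups, and then conjugate them so as to obtain (2).

Assume that $\bG$ is of type $C_r$. Then $\bG=\SU_r(B)$ is the group of a hermitian form over a quaternion algebra $B$, which splits outside $\Theta$. At $v$ the algebra splits if $r=2$ and ramifies if $r=4,5$. Diagonalize the form, let $m=\lfloor r/2\rfloor$, and take $\bH_1=\SU_m(B)$ and $\bH_2=\SU_{r-m}(B)$. Both have $K$-rank 1.

In the other types, let $B=(-1,-1)_k$ if $p$ is odd and $B=(-1,-3)_k$ if $p=2$. This algebra is totally definite. It splits at $v$ and at all places prime to 6. We embed $\SL_1(B)$ in $\bG$ as a long root subgroup.

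Work first over $\bar k$. Let $\theta$ be the highest root and $H_1\simeq\SL_2$ the corresponding subgroup. In the types at hand $\theta$ is the fundamental weight of a simple root $\alpha$. Let $H_2$ be the semisimple group given by the other simple roots. It is the derived group of a Levi subgroup, so it is simply connected. The coefficient of $\alpha^\vee$ in $\theta^\vee$ is $\langle\theta,\theta^\vee\rangle=2$, so $H_2$ contains the central involution $z=\theta^\vee(-1)$ of $H_1$. The centralizer of $z$ is connected, because $\bG$ is simply connected, and its roots are $\pm\theta$ and the roots orthogonal to $\theta$. So it equals $H_1H_2$, and the centralizer of $H_1$ is $H_2$.

The embeddings of the Lie algebra of $\SL_1(B)$ onto a long root subalgebra of $\mathrm{Lie}(\bG)$ therefore form a homogeneous $k$-variety under $\bG$, with connected semisimple geometric stabilizer $H_2$. This variety has points at all real places, since a compact group contains a long root $\SU(2)$. By a theorem of Borovoi \cite[Proposition 3.4]{Borovoi}, a homogeneous space of a simply connected group, with connected semisimple stabilizer and with points at all archimedean places, has a $k$-point. Let $\bH_1\simeq\SL_1(B)$ be the resulting subgroup and $\bH_2$ its centralizer.

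Over $K$ we have $\bH_1\simeq\SL_2$. The centralizer of a split torus $\mathbb G_m$ of $\bH_1$ is $\mathbb G_m\bH_2$, and it has $K$-rank 2. So $\bH_2$ has $K$-rank 1. This proves (1).

Let $\Theta'$ consist of $\Theta$ and the places dividing 6. Then $\prod_{w\in\Theta'}q_w$ is moderate. For each $w\neq v$ we choose a parahoric subgroup $Q_w$ of $\bH_1(k_w)$ and a conjugate $P_w'$ of $P_w$.

If $w\notin\Theta'$, then $\bH_1$ splits over $k_w$, and it is generated by root subgroups of $\bG$ relative to a maximal $k_w$-split torus. The apartment of this torus contains a vertex whose stabilizer $P_w'$ is conjugate to $P_w$. This vertex is hyperspecial, and $Q_w=\bH_1(k_w)\cap P_w'$ is hyperspecial as well. For almost all $w$ we can take $P_w'=P_w$.

If $w\in\Theta'$, take any $Q_w$. It fixes a point in the building of $\bG(k_w)$ and permutes the at most $q_w^C$ chambers containing this point. So a subgroup of index at most $q_w^C$ fixes a chamber, and lies in a conjugate $P_w'$ of $P_w$.

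By strong approximation, $\prod P_w'$ is conjugate to $U$ by an element of $\bG(k)$. After conjugating $\bH_1$ and $\bH_2$ we may assume that $P_w'=P_w$ for all $w\neq v$. Then $\bH_1(k)\cap U$ contains a subgroup of moderate index of $\bH_1(k)\cap\prod Q_w$. Formula \eqref{eq-prasad} for $\bH_1$, an inner form of type $C_1$ or $C_2$, bounds the covolume of the latter group by $D^5\zeta_k(2)^2\prod_{w\in\Theta'}q_w^{10}$, which is moderate. Minkowski's lemma now gives $L_1$.
\end{proof}

Let $\bH=\bH_1\times\bH_2$, and let $T_i$ be the Bruhat--Tits tree of $\bH_i(K)$. All its vertices have valency at least 3. By Landvogt's functoriality theorem \cite{Landvogt} there is an $\bH(K)$-equivariant embedding of $T_1\times T_2$ in $X$ which maps apartments affinely into apartments. As the dimensions agree, every product of two lines is an apartment of $X$.

We call a product of two edges a \emph{rectangle}. The group $\bH(K)$ is transitive on rectangles. Fix a rectangle $\rho$, and let
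\[
g_1\sigma_0,\ \dots,\ g_m\sigma_0\qquad(g_i\in\bG(K))
\]
be the chambers of $X$ whose interior meets that of $\rho$. Then $m\leq C$. Indeed, let $\chi_i$ generate the cocharacters of a maximal split torus of $\bH_i$, and let $\varpi$ be a uniformizer of $K$. The rectangle fits in the parallelogram spanned by the translations $\chi_1(\varpi)$ and $\chi_2(\varpi)$. These translations cross a bounded number of walls, since only finitely many root data and local indices occur.

\section{The lower bound}\label{sec-lower}

Let $S$ be a $\G$-invariant blocking set, of density $\delta$. By Lemma \ref{lem-block}, Theorem \ref{th-lower} follows from the inequality
\begin{equation}\label{eq-density}
\delta\geq c/\log(2+N).
\end{equation}
The set $S$ may be concentrated near $T_1\times T_2$, so we first spread this product over $X$. The use of matrix coefficients to equidistribute Hecke translates is that of Clozel, Oh and Ullmo \cite{COU}.

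Let $\Omega=\bG(k)\backslash\bG(\AI_f)$, with its invariant probability measure. By strong approximation, the right $UP_v$-invariant functions on $\Omega$ are identified with the $\Lambda$-invariant functions on chambers, the class of $g\in\bG(K)$ corresponding to $g\sigma_0$. The double coset of a chamber $\sigma$ has measure $1/(|\Lambda_\sigma|\mu(\Lambda))$. This is at least $1/M$ for a moderate number $M$. So these functions satisfy
\begin{equation}\label{eq-norms}
\|\varphi\|_\infty\leq M^{1/2}\|\varphi\|_2\leq M\|\varphi\|_1.
\end{equation}
For a chamber $\sigma$, let $f(\sigma)$ be the proportion of cosets $\Lambda'\lambda\subset\Lambda$ such that $\lambda\sigma\in S$. The function $f$ is nonnegative and $\Lambda$-invariant, and its mean is $\delta$.

\begin{lemma}\label{lem-hecke}
There are a place $w\notin\Theta$ and an element $a\in\bG(k_w)$ such that the index $[P_w:P_w\cap aP_wa^{-1}]$ is moderate and
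\[
\int_{P_w}f(yua)\,du\leq2\delta\qquad\text{for all }y\in\Omega,
\]
where $du$ is the Haar probability measure.
\end{lemma}

\begin{proof}
Let $\mathfrak n$ be the product of the primes in $\Theta$, and let $\nu$ be its norm. By Minkowski's convex body theorem, $\mathfrak n$ contains an element $x\neq0$ whose conjugates have absolute value at most $(\nu\sqrt D)^{1/d}$. Then $1+x^2$ is prime to $\mathfrak n$. It is not a unit, as all its conjugates exceed 1, and its norm is at most $2^d\nu^2D$. A prime factor of it is a place $w\notin\Theta$ with $q_w$ moderate.

Over $k_w$ the group $\bG$ is quasi-split of rank at least 2. By strong approximation, the only $\bG(k_w)$-invariant vectors in $L^2(\Omega)$ are the constants. Let $a_t=\theta^\vee(\varpi_w^{-t})$, with $\theta$ the highest root and $\varpi_w$ a uniformizer. Oh's theorem \cite[Theorem 1.1]{Oh} bounds the coefficients of $P_w$-fixed unit vectors, in any unitary representation without invariant vectors, by the Harish-Chandra function of $\PGL_2(k_w)$ at $\mathrm{diag}(\theta(a_t),1)$. This is at most $(2t+1)q_w^{-t}$. Hence the operator
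\[
\mathsf T_t\varphi(y)=\int_{P_w}\varphi(yua_t)\,du
\]
has norm at most $q_w^{C-t/2}$ on the $UP_v$-invariant functions of mean zero.

Take the least $t$ for which this bound is at most $1/M$, and put $a=a_t$. Then $q_w^t$ is moderate, and so is $[P_w:P_w\cap aP_wa^{-1}]\leq q_w^{Ct}$. By \eqref{eq-norms},
\[
\|\mathsf T_tf-\delta\|_\infty\leq M^{1/2}M^{-1}\|f\|_2\leq\|f\|_1=\delta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-lower}]
For $b\in P_wa$ and $h\in\bH(K)$ put
\[
F_b(h)=\sum_{i=1}^mf\bigl(\bG(k)\,hg_i\,b\bigr),
\]
where $hg_i$ is placed at $v$ and $b$ at $w$. There are finitely many functions $F_b$, since $F_b$ depends only on $bP_w$. Each is left invariant under the elements of $\bH(k)$ which map into $bUb^{-1}$. The groups $\bH_i$ are $k$-anisotropic, so there is a cocompact lattice of $\bH(K)$ under which all the $F_b$ are invariant. We take means over the quotient by this lattice. They do not change if it is replaced by a subgroup of finite index.

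By Lemma \ref{lem-hecke}, the average of $F_b(h)$ over $b$ is at most $2m\delta$ for every $h$. We can therefore fix $b$ so that $F_b$ has mean at most $2m\delta$. By strong approximation there is $\gamma\in\bG(k)$ which lies in $bU$ away from $v$. Then
\[
F_b(h)=\sum_{i=1}^mf(\gamma^{-1}hg_i\sigma_0),\qquad\gamma\Lambda\gamma^{-1}=\bG(k)\cap bUb^{-1}.
\]
By the definition of $f$, the number $F_b(h)$ is the average over the cosets $\Lambda'\lambda$ of the number of indices $i$ with $hg_i\sigma_0\in\gamma\lambda^{-1}S$. Fix a coset for which this number has mean at most $2m\delta$, and put $S'=\gamma\lambda^{-1}S$. The set $S'$ is blocking. It is invariant under a subgroup $\Lambda''$ of index $j$ in $\gamma\Lambda\gamma^{-1}$.

Let $\Sigma$ be the set of rectangles whose interior meets the interior of a chamber of $S'$. Thus $h\rho\in\Sigma$ if and only if $hg_i\sigma_0\in S'$ for some $i$. So $\Sigma$ has density at most $2m\delta$ among rectangles. Every product of two lines is an apartment of $X$, and hence contains a rectangle of $\Sigma$.

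The group $L_1'=L_1\cap\Lambda''$ has index at most $j\,[P_w:P_w\cap bP_wb^{-1}]$ in $L_1$, which is moderate. So the graph $Y_1=T_1/L_1'$ has a moderate number of edges. Let $L_2'$ be any torsion free subgroup of finite index in $\bH_2(k)\cap\Lambda''$, and let $Y_2=T_2/L_2'$. Cycles of $Y_i$ lift to lines of $T_i$, so Lemma \ref{lem-product} applies to the image of $\Sigma$ in $Y_1\times Y_2$. It gives $2m\delta\geq c/\log(2+N)$, which is \eqref{eq-density}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-finite}]
If $\tau(\G)\leq t$, then $N$ is bounded in terms of $t$. So is $d$, by Lemma \ref{lem-moderate}. By Minkowski's lemma, $\G$ has a torsion free, type preserving, normal subgroup $\G'$ of bounded index. The complex $X/\G'$ has a bounded number of chambers, which leaves finitely many possibilities for it. Finally, $X$ is its universal cover, and $\G$ is the group of lifts of a subgroup of its finite automorphism group.
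\end{proof}

\section{Removing chambers sparsely}

As in \cite{random}, we choose the chambers at random. The point is that a flat disc of radius $R$ contains about $R^2$ chambers, while there are only $e^{O(R)}$ such discs around a given point. From now on the constants may depend on the building, and in the congruence statements on the fixed lattice $\G$.

\begin{proof}[Proof of Theorem \ref{th-upper}]
We may assume that $R$ is a large integer. We identify chambers with their barycentres, which changes distances by at most 2. Choose $b\geq2$ such that every ball of radius $t\geq1$ contains at most $b^t$ vertices and at most $b^t$ chambers.

A \emph{disc} is a ball of radius $R$ in an apartment, centred at a chamber. It lies in a triangle of this apartment spanned by three vertices at distance at most $3R$ from the centre. This triangle is the convex hull in $X$ of its three vertices, so these vertices and the centre determine the disc. Hence there are at most $b^{9R}$ discs with a given centre.

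Put $s=\log R/(2\log b)$ and $\varepsilon=A/R$, where $A$ is a constant to be chosen. Mark the orbits of chambers independently with probability $\varepsilon$. Let $S$ be the set of marked chambers which have no other marked chamber within distance $s$. The chambers in a ball of radius $2R$ lie in distinct orbits, so their marks are independent. In particular, for $R$ large, each chamber is in $S$ with probability at least $\varepsilon(1-\varepsilon)^{\sqrt R}\geq\varepsilon/2$.

A disc contains at least $cR^2/s^2$ flat balls of radius $s/2$ whose centres are more than $3s$ apart. Each of them contains at least $cs^2$ chambers, of which at most one is in $S$. So each meets $S$ with probability at least $cs^2\varepsilon/2$. These events depend on disjoint sets of marks. The disc therefore avoids $S$ with probability at most
\[
\exp(-c'\varepsilon R^2)=\exp(-c'AR),
\]
where $c'>0$ does not depend on $A$.

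There are at least $R^2$ orbits of chambers. Divide them into blocks of size between $R^2$ and $2R^2$. By Chernoff's bound, the probability that more than a proportion $2\varepsilon$ of a given block is marked is at most $\exp(-AR/3)$.

We thus have one bad event for each orbit of discs, and one for each block. Each depends on at most $b^{2R}$ marks, and each mark is involved in at most $1+b^{11R}$ of them. Fix $A$ so that all have probability at most $b^{-15R}$. The Lov\'asz local lemma \cite[Chapter 5]{AS} applies as soon as $e\,b^{-15R}(b^{14R}+1)\leq1$, and shows that with positive probability none of them occurs. Then $S$ meets every disc, so it is blocking. It consists of at most $2AN(\G)/R$ orbits, and its chambers are more than $s$ apart.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-sharp}]
The group $\G$ is arithmetic. With $k$ and $v$ as before, it preserves a lattice over the $v$-integers of $k$ in the Lie algebra, and $\G(n)$ is the kernel of its action modulo $n$. Hence $N\leq n^C$.

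Fix $o\in X$ and let $\gamma\in\G(n)$ be nontrivial. In a fixed basis, $\gamma-1$ has a nonzero entry. This entry is divisible by $n$ up to a fixed denominator, it is bounded at the real places, and its absolute value at $v$ is at most $e^{C(1+d(o,\gamma o))}$. The product formula gives $d(o,\gamma o)\geq c\log n-C$. Since $\G(n)$ is normal and $\G$ is cocompact, a bound of this form holds at every point of $X$. So Theorem \ref{th-upper} applies with $R\geq c\log N$.

If $G$ is not of type $A$, the number of orbits is optimal by Theorem \ref{th-lower}. Suppose that the chambers of an invariant blocking set are at pairwise distance greater than $s$. The balls of radius $s/2$ around them are disjoint and grow exponentially, so the set has density at most $Ce^{-cs}$. Then \eqref{eq-density} gives $s\leq C\log\log N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-rank}]
Apply Corollary \ref{cor-sharp} to a lattice in $\PGL_3(\QI_2)$. For $n$ large, $\G(n)$ acts freely, and each link loses at most one edge, so $X_S$ has no boundary. The local rank is the mean of a function with values in $[1,2]$, taken over paths of length $\pi$ in the links. This function equals 2 on the links which have lost no edge. The other links are a proportion $O(1/\log N)$ of the total. So the local rank is $2-O(1/\log N)$.
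\end{proof}

\section{The case of type $\tilde A_2$}\label{sec-A2}

A building of type $\tilde A_2$ contains no product of two thick trees, so Proposition \ref{prop-trees} has no analogue there. For well chosen levels, the product of a tree and a line can be used instead.

\begin{proposition}\label{prop-A2}
For every $p$ there is a lattice $\G$ in $\PGL_3(\QI_p)$ such that $\tau(\G(n))\asymp N/\log N$ for infinitely many $n$, where $N=N(\G(n))$.
\end{proposition}

\begin{proof}
Let $F$ be an imaginary quadratic field in which $p$ splits as $\mathfrak p\bar{\mathfrak p}$. Let $\pi$ generate a power of $\mathfrak p$, and put $a=\pi/\bar\pi$. Let $\G$ be the image in $\PGL_3(\QI_p)$ of the group $\mathrm U_3(\mathcal O_F[1/p])$ of the standard hermitian form. The integer
\[
n=|\pi^m-\bar\pi^m|/|\mathrm{disc}\,F|^{1/2}
\]
is prime to $p$ and divides $a^m-1$. So $z^m\in\G(n)$, where $z=\mathrm{diag}(1,1,a)$. Since $|a|=1$ and $a$ is not a root of unity, $|a^m-1|\geq1$ for infinitely many $m$. For these $m$ we have $\log n\geq cm$. The bound on displacements in the proof of Corollary \ref{cor-sharp} then gives $\log N\geq cm$.

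The block diagonal subgroup $\SL_2(\QI_p)$ preserves a subcomplex $T\times\RI$ of $X$, where $T$ is its tree. The element $z$ translates along $\RI$, and $\G(n)\cap\SU_2$ acts freely and cocompactly on $T$ for $n$ large. Let $S$ be a $\G(n)$-invariant blocking set. In the quotient graph, the edges $e$ for which the strip $e\times\RI$ avoids $S$ form a forest. So at least a third of the strips meet $S$. Each strip has $O(m)$ chambers modulo $z^m$, and hence $S$ has density at least $c/m$ in $T\times\RI$.

The same holds for $\gamma S$, for every $\gamma\in\G/\G(n)$. Averaging over $\gamma$, we find a $\G$-orbit of chambers in which $S$ has relative density at least $c/m$. As $\G$ is fixed, $\delta(S)\geq c/m\geq c/\log N$. The upper bound is Corollary \ref{cor-sharp}.
\end{proof}

Lattices coming from division algebras of degree 3 have no cocompact $T\times\RI$ either, and our method gives nothing for them. Two forms of the question of Barr\'e and Pichot thus remain open.

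\begin{question}
Does Corollary \ref{cor-finite} hold for groups of type $A$? Are there infinitely many pairs $(X,\G)$ with $\tau(\G)=1$ for which the action is free?
\end{question}

\end{document}
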